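\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\left<{#1},{#2}\right>}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{\,{\rm d}\meas}
\newcommand{\Lap}{\mathbf{\Delta}}
\newcommand{\capa}{{\rm cap}}

\title[A short proof of boundary regularity]{A short proof of the boundary regularity of harmonic map heat flows from RCD spaces into $CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Zhang and Zhu on the boundary regularity of harmonic map heat flows from domains in $RCD(K,N)$ spaces into $CAT(0)$ spaces. At positive times the problem reduces to an elliptic inequality, and the Zygmund-type estimate follows from one explicit barrier. No assumption on the perimeter is needed, and we obtain a log-Lipschitz modulus of continuity on the closed domain.
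\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps and their heat flows can be studied when neither the source nor the target is smooth. For sources with a synthetic lower Ricci bound and non-positively curved targets, the interior regularity is now known. This paper concerns the behavior of the flow at the boundary.

We first fix the setting. Let $\Omega$ be a bounded domain in an $RCD(K,N)$ space $(X,d,\meas)$, where $K\in\mathbb R$ and $1<N<\infty$, and let $(Y,d_Y)$ be a complete $CAT(0)$ space. Write $D:={\rm diam}(\Omega)$ and $\delta(x):=d(x,\partial\Omega)$. A map $v$ in the Korevaar--Schoen space $W^{1,2}(\Omega,Y)$ has energy density and energy
$$e_v(x)=\lim_{r\to0}\fint_{B_r(x)}\frac{d_Y^2(v(x),v(y))}{r^2}\dm(y),\qquad E[v]=\int_\Omega e_v\dm;$$
see \cite{KS93,GT21}. For $\psi\in W^{1,2}(\Omega,Y)$, set
$$W^{1,2}_\psi(\Omega,Y):=\big\{v\in W^{1,2}(\Omega,Y):\ d_Y(v,\psi)\in W^{1,2}_0(\Omega),\ E[v]\ls E[\psi]\big\}.$$
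The \emph{harmonic map heat flow} starting at $u_0\in W^{1,2}_\psi(\Omega,Y)$ is the $L^2$-gradient flow of $\frac{n+2}{2}E$ in this set, where $n\ls N$ is the essential dimension of $X$. With this factor the flow is the heat equation when $Y=\mathbb R$. Another factor only rescales time and does not affect Theorem \ref{thm:main}.

Existence and uniqueness of the flow go back to Mayer \cite{May98} and Jost \cite{Jost98}. Interior Lipschitz regularity was studied for smooth sources in \cite{LSSW26,ZZ26,LW26}, and was proved for $RCD$ sources by Han, Zhang and Zhu \cite{HZZ26}. Boundary regularity of harmonic maps into $CAT(0)$ spaces is due to Serbinowski \cite{Ser94} for smooth sources and to Zhang and Zhu \cite{ZZ24,ZZ25} for $RCD$ sources. Liu, Zhang and Zhu \cite{LZZ26} then treated the flow, under the following boundary conditions.

\begin{defn}\label{def:boundary}
For $x_0\in\partial\Omega$ and small $r>0$, put
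$$\lambda_{x_0}(r):=\frac{\capa(B_r(x_0)\setminus\Omega,B_{2r}(x_0))}{\capa(B_r(x_0),B_{2r}(x_0))}\in[0,1].$$
We say that $\Omega$ satisfies

(1) the \emph{Wiener criterion} if $\int_0\lambda_{x_0}(r)\,{\rm d}r/r$ diverges at $0$ for every $x_0\in\partial\Omega$;

(2) a \emph{uniform exterior density condition} if there are $c_0,R_{\rm den}>0$ such that $\meas(B_r(x_0)\setminus\Omega)\gs c_0\,\meas(B_r(x_0))$ for all $x_0\in\partial\Omega$ and $0<r<R_{\rm den}$;

(3) a \emph{uniform exterior ball condition} with radius $R_{\rm ext}>0$ if every $x_0\in\partial\Omega$ admits a point $z$ with $d(z,x_0)=R_{\rm ext}$ and $B_{R_{\rm ext}}(z)\cap\Omega=\emptyset$.
\end{defn}

We take $u$ to be continuous in $\Omega\times(0,\infty)$, as \cite{HZZ26} allows, and set $u(x,t):=\psi(x)$ for $x\in\partial\Omega$. H\"older continuity in $(x,t)$ refers to the metric $d(x,y)+|t-s|$. The next theorem contains the main result of \cite{LZZ26}.

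\begin{theorem}\label{thm:main}
Let $u$ be the harmonic map heat flow starting at $u_0\in W^{1,2}_\psi(\Omega,Y)$, and assume that $u_0$ has bounded image.
\begin{itemize}
\item[(1)] If $\Omega$ satisfies the Wiener criterion and $\psi\in C(\overline\Omega,Y)$, then $u\in C(\overline\Omega\times(0,\infty),Y)$.
\item[(2)] If $\Omega$ satisfies a uniform exterior density condition and $\psi\in C^\alpha(\overline\Omega,Y)$ with $0<\alpha<1$, then there is $\beta\in(0,\alpha)$ such that $u\in C^\beta(\overline\Omega\times[T,\infty),Y)$ for every $T>0$.
\item[(3)] If $\Omega$ satisfies a uniform exterior ball condition and $\psi$ is $L$-Lipschitz on $\overline\Omega$, then for all $x,y\in\overline\Omega$ and $s,t\gs T>0$,
\begin{equation}\label{eq:loglip}
d_Y\big(u(x,t),u(y,s)\big)\ls c_TL\left(d(x,y)\ln\frac{eD}{d(x,y)}+|t-s|\right).
\end{equation}
In particular, $u\in C^{1-\epsilon}(\overline\Omega\times[T,\infty),Y)$ for every $\epsilon\in(0,1)$.
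\item[(4)] Under the assumptions of {\rm(3)}, if $t\gs T>0$, $x_0\in\partial\Omega$, $x\in\Omega$ and $d(x,x_0)\ls2\delta(x)$, then
\begin{equation}\label{eq:zygmund}
\frac{d_Y(u(x,t),\psi(x_0))}{\delta(x)}\ls c_TL\,\ln\frac{eD}{\delta(x)}.
\end{equation}
\end{itemize}
The constant $c_T$ depends only on $N,K,D,R_{\rm ext}$ and $T$.
\end{theorem}

\begin{remark}
(1) In \cite[Theorem 1.2]{LZZ26}, the estimate \eqref{eq:zygmund} also requires a bound $Per_\Omega(B_r(x_0))\ls C_0\meas(B_r(x_0))/r$ on the perimeter, that $T\gs R_{\rm ext}^2$, and that $x$ be close to $x_0$. We need none of these. Part (3) is stated there with the exponent $1-\epsilon$ only. The logarithm cannot be removed, by the Hardy--Littlewood example in \cite[Remark 1.3]{LZZ26}.

(2) The H\"older spaces over $\overline\Omega\times(0,+\infty)$ in \cite{LZZ26} must be read locally in time, as in the scalar statements of that paper, because $u_0$ may be discontinuous.
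\end{remark}

The proof in \cite{LZZ26} builds parabolic barriers from torsion functions on auxiliary domains, using the elliptic boundary theorems of \cite{Bjo02,ZZ24}. For (4) it combines boundary estimates for the Dirichlet heat kernel from \cite{ZZ25}, the Li--Yau inequality, interior approximation of sets of finite perimeter, and a Duhamel formula. We use none of these tools.

Our proof rests on two observations. First, for $t\gs T$ the speed of the flow is bounded by a constant $A$ on all of $\Omega$, however rough the boundary is. Hence the time slices of $f=d_Y(u,\psi(x_0))$ satisfy $\Lap f\gs-A$, and the problem is elliptic. Second, an exterior ball at $x_0$ contains an exterior ball of every smaller radius. Adding the usual barriers of these balls over dyadic radii gives a supersolution that dominates the Lipschitz data. Each scale contributes $O(d(x,x_0))$, and counting the scales gives the logarithm. We quote the interior theory of the flow, as \cite{LZZ26} does, together with standard estimates on balls. Every boundary estimate is proved here.

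Several ingredients come from earlier work. The reduction to $d_Y(u,\psi(x_0))$ is used in \cite{ZZ24,ZZ25,LZZ26}. Comparing a flow with its time translates is the idea behind the interior time regularity in \cite{ZZ26,HZZ26}. The barrier of a single ball is classical and was brought to $RCD$ spaces in \cite{ZZ24}. Summing barriers over scales is an old device of potential theory, and logarithmic bounds for the elliptic problem appear in \cite{HS99,ZZ25}. Section \ref{sect3} is a linear version of Maz'ya's estimate \cite{Maz70}, along the lines of \cite[Chapter 8]{GT01} and \cite{BMS01}. The interior step in Lemma \ref{lem:glue} adapts an argument of Gigli \cite{Gig23}.

Section \ref{sect2} lists the facts about $RCD$ spaces that we need. Sections \ref{sect3} and \ref{sect4} treat the inequality $\Lap f\gs-A$ and are independent of each other. Theorem \ref{thm:main} is proved in Section \ref{sect5}.

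\section{Preliminaries and notations}\label{sect2}

We may assume $K\ls0$. We also assume $\partial\Omega\ne\emptyset$, since otherwise only interior regularity is at issue. Unless stated otherwise, the positive constants $c,C,C_1$ depend only on $N,K,D$, and $C_T$ may also depend on $T$. We write $d_y:=d(y,\cdot)$.

\subsection{Sobolev functions and the Laplacian}
The space $X$ is proper and geodesic. On bounded scales $\meas$ is doubling and a Poincar\'e inequality holds \cite{Raj12}. The space $W^{1,2}_0(\Omega)$ is the closure in $W^{1,2}(X)$ of $Lip_0(\Omega)$, the Lipschitz functions with compact support in $\Omega$. We often use the elementary fact that
\begin{equation}\label{eq:lattice}
f\in W^{1,2}(\Omega),\quad 0\ls f\ls g\in W^{1,2}_0(\Omega)\quad\Longrightarrow\quad f\in W^{1,2}_0(\Omega).
\end{equation}

On an open set $U$, the inequality $\Lap f\gs a$ means
$$-\int_U\ip{\nabla f}{\nabla\phi}\dm\gs\int_Ua\phi\dm\qquad\text{for all }0\ls\phi\in Lip_0(U).$$
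If $f\in W^{1,2}(U)$ and $a\in L^2(U)$, it extends to all $0\ls\phi\in W^{1,2}_0(U)$. The inequality $(\Lap-\partial_t)q\gs a$ is defined in the same way with space-time test functions. For locally Lipschitz $q$, it says that $\Lap q(\cdot,t)\gs\partial_tq(\cdot,t)+a(\cdot,t)$ for almost every $t$.

For $S\subset B_r(x)$, the capacity $\capa(S,B_{2r}(x))$ is the infimum of $\int|\nabla f|^2\dm$ over all $f\in W^{1,2}_0(B_{2r}(x))$ with $f\gs1$ on $S$.

\subsection{Standard estimates on balls}
Let $B_r=B_r(x)$ with $x\in X$ and $0<r\ls D$.

\smallskip
(a) \emph{Laplacian comparison} \cite{Gig15}. There is $m=m(N,K,D)\gs1$ such that $\Lap d_y\ls m/d_y$ on $B_{3D}(y)\setminus\{y\}$ for every $y\in X$. Since $|\nabla d_y|=1$ almost everywhere, the chain rule gives
\begin{equation}\label{eq:power}
\Lap d_y^{-m}\gs m\,d_y^{-m-2}\qquad\text{on }B_{3D}(y)\setminus\{y\}.
\end{equation}

(b) \emph{Cut-off functions} \cite[Lemma 3.1]{MN19}. There is $\chi\in Lip_0(B_{2r})$ with $0\ls\chi\ls1$, $\chi=1$ on $B_r$, and $r|\nabla\chi|+r^2|\Delta\chi|\ls C$.

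\smallskip
(c) \emph{Capacity and measure} \cite[Lemma 3.3]{Bjo02}, \cite[Chapter 6]{BB11}. If $r\ls D/12$ and $S\subset B_r$ is a Borel set, then
$$c\,r^{-2}\meas(S)\ls\capa(S,B_{2r})\ls Cr^{-2}\meas(B_r).$$

(d) \emph{Weak Harnack inequality} \cite{KM03}, \cite[Chapter 8]{BB11}. There is $\sigma=\sigma(N,K,D)\gs4$ such that, if $\sigma r\ls D$ and $w\gs0$ is bounded with $\Lap w\ls0$ on $B_{\sigma r}$, then
$$\fint_{B_{2r}}w\dm\ls C\operatorname*{ess\,inf}_{B_r}w.$$

(e) \emph{Mean value inequality} \cite[Theorem 2.1]{Stu95}. Let $I=(t-4r^2,t)$. If $0\ls q\in L^2(I;W^{1,2}(B_{2r}))$ is bounded and $(\Lap-\partial_t)q\gs0$ on $B_{2r}\times I$, then
$$q\ls C\fint_I\fint_{B_{2r}}q\dm\,{\rm d}s\qquad\text{a.e. on }B_r\times(t-r^2,t).$$

(f) \emph{Heat kernel bound} \cite{JLZ16}. The kernel of the heat semigroup $H_\tau$ of the whole space $X$ satisfies $0\ls p_\tau(x,y)\ls C_\tau/\meas(B_{\sqrt\tau}(x))$. By doubling, $p_\tau\ls C_\tau/\meas(\Omega)$ on $\Omega\times\Omega$.

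\section{The Wiener criterion and H\"older estimates for subsolutions}\label{sect3}

In this section and the next, we fix $x_0\in\partial\Omega$ and write $B_r:=B_r(x_0)$ and $d_0:=d_{x_0}$.

\begin{defn}\label{def:sub}
Let $A\gs0$ and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing. A function $f\in W^{1,2}(\Omega)\cap C(\Omega)$ is an \emph{$(\omega,A)$-subsolution at $x_0$} if, on $\Omega$,
$$\Lap f\gs-A\qquad\text{and}\qquad f\ls\omega(d_0)+g\quad\text{for some }0\ls g\in W^{1,2}_0(\Omega).$$
\end{defn}

\begin{proposition}\label{prop:wiener}
Let $f$ be an $(\omega,A)$-subsolution at $x_0$ with $f\ls M$, where $M>0$. Then, for $0<\sigma r\ls\rho\ls D/6$,
\begin{equation}\label{eq:wiener}
\sup_{\Omega\cap B_r}f\ls\omega(\rho)+CA\rho+M\exp\left(-c\int_r^{\rho/\sigma}\lambda_{x_0}(s)\frac{{\rm d}s}{s}\right).
\end{equation}
\end{proposition}

\begin{proof}
Choose $y\in\Omega$ with $d(y,x_0)>D/3$. By \eqref{eq:power}, a multiple $h$ of $d_y^{-m}-d_y^{-m}(x_0)$ satisfies $\Lap h\gs1$ and $|h|\ls C_1d_0$ on $B_{D/6}$. Define
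$$F:=\big(f+Ah-\omega(\rho)-C_1A\rho\big)^+\ \text{ on }\Omega\cap B_\rho,\qquad F:=0\ \text{ on }B_\rho\setminus\Omega.$$
Then $F\ls\min\{M,g\}$ and $f\ls F+\omega(\rho)+2C_1A\rho$ on $\Omega\cap B_\rho$. So it suffices to bound $\mu(r):=\sup_{B_r}F$ by the last term of \eqref{eq:wiener}, and we may assume $\mu(r)>0$.

Let $0\ls\zeta\in Lip_0(B_\rho)$. By \eqref{eq:lattice}, both $\zeta F$ and $\zeta\min\{F/\epsilon,1\}$ lie in $W^{1,2}_0(\Omega)$. In particular $F\in W^{1,2}_{\rm loc}(B_\rho)$. Testing $\Lap(f+Ah)\gs0$ with the second function and dropping a nonnegative term gives
$$\int\min\{F/\epsilon,1\}\ip{\nabla F}{\nabla\zeta}\dm\ls0.$$
Letting $\epsilon\to0$, we get $\Lap F\gs0$ on the whole ball $B_\rho$.

Fix $s\in[r,\rho/\sigma]$ and put $w:=1-F/\mu(\sigma s)$. On $B_{\sigma s}$ we have $0\ls w\ls1$ and $\Lap w\ls0$. Let $\chi$ be the cut-off function (b) for $B_s$. Testing with $\chi^2(1-w)$ yields
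$$\int\chi^2|\nabla w|^2\dm\ls\int\ip{\nabla\big(w-\tfrac12w^2\big)}{\nabla\chi^2}\dm=-\int\big(w-\tfrac12w^2\big)\Delta\chi^2\dm\ls\frac{C}{s^2}\int_{B_{2s}}w\dm.$$
Since $\chi F\in W^{1,2}_0(\Omega)$, the function $\chi w$ is a $W^{1,2}$-limit of functions in $Lip_0(B_{2s})$ that equal $1$ on $B_s\setminus\Omega$. Using $w^2\ls w$, then (d) and (c), we obtain
$$\capa(B_s\setminus\Omega,B_{2s})\ls\int|\nabla(\chi w)|^2\dm\ls\frac{C}{s^2}\int_{B_{2s}}w\dm\ls C\,\capa(B_s,B_{2s})\left(1-\frac{\mu(s)}{\mu(\sigma s)}\right).$$
As $1-a\ls-\ln a$ for $a>0$, this gives $c\lambda_{x_0}(s)\ls\ln\mu(\sigma s)-\ln\mu(s)$. Therefore
$$c\int_r^{\rho/\sigma}\lambda_{x_0}(s)\frac{{\rm d}s}{s}\ls\int_{\rho/\sigma}^{\rho}\ln\mu(s)\frac{{\rm d}s}{s}-\int_r^{\sigma r}\ln\mu(s)\frac{{\rm d}s}{s}\ls\ln\sigma\cdot\ln\frac{M}{\mu(r)},$$
which is the required bound.
\end{proof}

\begin{corollary}\label{cor:holder}
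In Proposition \ref{prop:wiener}, suppose that $\Omega$ satisfies a uniform exterior density condition and that $\omega(r)=Hr^\alpha$ with $0<\alpha<1$. Then $f\ls C'd_0^{\,\beta}$ on $\Omega$. Here $\beta\in(0,\alpha)$ depends only on $N,K,D,c_0,\alpha$, and $C'$ depends also on $R_{\rm den},H,A,M$.
\end{corollary}

\begin{proof}
By (c), $\lambda_{x_0}(s)\gs c\,c_0$ for $s<\min\{R_{\rm den},D/12\}$. For small $r$, take $\rho=\sqrt r$ in \eqref{eq:wiener}. The right-hand side is then at most $Hr^{\alpha/2}+CA\sqrt r+M(\sigma\sqrt r)^{\gamma}$ with $\gamma=\gamma(N,K,D,c_0)>0$. For the remaining $r$, use $f\ls M$. The claim follows with $\beta=\frac12\min\{\alpha,\gamma\}$.
\end{proof}

\section{The Zygmund-type estimate for subsolutions}\label{sect4}

\begin{proposition}\label{prop:zygmund}
Suppose that $\Omega$ has an exterior ball of radius $R_{\rm ext}$ at $x_0$. Let $f$ be an $(\omega,A)$-subsolution at $x_0$ with $\omega(r)=Lr$. Then
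$$f\ls C(L+A)\,d_0\ln\frac{eD}{d_0}\qquad\text{on }\Omega,$$
where $C$ depends only on $N,K,D,R_{\rm ext}$.
\end{proposition}

\begin{proof}
Put $R:=\min\{R_{\rm ext},D\}$ and $r_k:=2^{-k}R$ for $k\gs0$. On a shortest geodesic from $x_0$ to the center of the exterior ball, let $y_k$ be the point at distance $r_k$ from $x_0$. The triangle inequality gives
\begin{equation}\label{eq:dist}
\max\{r_k,\ d_0-r_k\}\ls d_{y_k}\ls r_k+d_0\ls2D\qquad\text{on }\Omega.
\end{equation}
For $j\gs0$, define Lipschitz functions on $\Omega$ by
$$b_k:=1-\left(\frac{r_k}{d_{y_k}}\right)^m,\qquad \Phi_j:=r_j+\sum_{k=0}^jr_kb_k.$$
By \eqref{eq:dist} and the inequality $(1+a)^{-m}\gs1-ma$ for $a\gs0$,
\begin{equation}\label{eq:bk}
0\ls r_kb_k\ls m\,d_0,\qquad\text{and}\qquad b_k\gs\tfrac12\ \text{ where }d_0\gs3r_k.
\end{equation}
By \eqref{eq:power}, every $b_k$ is superharmonic on $\Omega$, and the term $k=0$ alone gives
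\begin{equation}\label{eq:super}
\Lap\Phi_j\ls-R^{m+1}(2D)^{-m-2}.
\end{equation}

We claim that
\begin{equation}\label{eq:dominate}
d_0\ls\frac{12D}{R}\,\Phi_j\qquad\text{on }\Omega.
\end{equation}
This is clear where $d_0<3r_j$. At any other point, let $k\ls j$ be the least index with $3r_k\ls d_0$. Then $\Phi_j\gs r_k/2$ by \eqref{eq:bk}. Moreover, $d_0<6r_k$ if $k\gs1$, and $d_0\ls(D/R)r_k$ if $k=0$. This proves \eqref{eq:dominate}.

By \eqref{eq:super} and \eqref{eq:dominate}, there is $\Lambda=C(L+A)$, independent of $j$, such that
$$\Lap(f-\Lambda\Phi_j)\gs0\qquad\text{and}\qquad f-\Lambda\Phi_j\ls g.$$
Thus $v:=(f-\Lambda\Phi_j)^+$ lies in $W^{1,2}_0(\Omega)$ by \eqref{eq:lattice}, and testing with $v$ gives $|\nabla v|=0$. So the zero extension of $v$ is constant on $X$. It vanishes on the exterior ball, and hence $f\ls\Lambda\Phi_j$ on $\Omega$ for every $j$.

Given $x\in\Omega$, take the least $j\gs0$ with $r_j\ls d_0(x)$. Then $j\ls1+\log_2(D/d_0(x))$, and \eqref{eq:bk} gives
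\[
f(x)\ls\Lambda\big(1+m(j+1)\big)d_0(x)\ls C(L+A)\,d_0(x)\ln\frac{eD}{d_0(x)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect5}

Let $u$ be as in Theorem \ref{thm:main}, and write $u^t:=u(\cdot,t)$. The energy does not increase along a gradient flow. Hence the constraint $E[v]\ls E[\psi]$ does not alter the flow, and $u$ is the flow studied in \cite{HZZ26}. The $L^2$-speed of a gradient flow of a convex functional on a $CAT(0)$ space is nonincreasing, and its square integrates to the loss of the functional; see \cite{May98} and \cite[Theorem 2.4.15]{AGS08}. It follows that
\begin{equation}\label{eq:speed}
\int_\Omega d_Y^2(u^{t+s},u^t)\dm\ls\frac{n+2}{2}\cdot\frac{s^2}{t}E[\psi]\qquad\text{for }s,t>0.
\end{equation}

We quote the following interior results of Han, Zhang and Zhu \cite[Theorem 1.1 and Sections 2, 3, 5]{HZZ26}. They hold on any bounded open set and assert no regularity at its boundary. For smooth sources, see \cite{ZZ26}.

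\begin{theorem}[\cite{HZZ26}]\label{thm:interior}
The flow $u$ has bounded image and is locally Lipschitz on $\Omega\times(0,\infty)$. Its spatial slope
$$\ell(x,t):=\limsup_{y\to x}\frac{d_Y(u(x,t),u(y,t))}{d(x,y)}$$
is locally bounded and belongs to $L^2_{\rm loc}((0,\infty);W^{1,2}_{\rm loc}(\Omega))$. For every $s>0$ and $Q\in Y$, the following hold on $\Omega\times(0,\infty)$:
\begin{align}
(\Lap-\partial_t)\,d_Y^2(u^{t+s},u^t)&\gs0,\label{eq:twoflow}\\
(\Lap-\partial_t)\,d_Y^2(u,Q)&\gs2(n+2)e_{u^t},\label{eq:target}\\
(\Lap-\partial_t)\,\ell^2&\gs2K\ell^2.\label{eq:bochner}
\end{align}
\end{theorem}

By Gigli's Rademacher theorem \cite{Gig23}, $\ell(\cdot,t)$ is the least function that dominates $|\nabla(\varphi\circ u^t)|$ almost everywhere for all $1$-Lipschitz $\varphi:Y\to\mathbb R$. Since $|\nabla(\varphi\circ u^t)|^2=(n+2)e_{\varphi\circ u^t}\ls(n+2)e_{u^t}$, inequality \eqref{eq:target} implies, for $f=d_Y(u,Q)$,
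\begin{equation}\label{eq:square}
(\Lap-\partial_t)f^2\gs2\ell^2\gs2|\nabla f|^2.
\end{equation}
Applying the chain rule to $(f^2+\epsilon)^{1/2}$ and letting $\epsilon\to0$, we also get
\begin{equation}\label{eq:subcal}
(\Lap-\partial_t)f\gs0.
\end{equation}

The first lemma makes the problem elliptic.

\begin{lemma}\label{lem:freeze}
Let $\psi\in C(\overline\Omega,Y)$ have a nondecreasing modulus of continuity $\omega$. For $T>0$, there is $A_T=C_T\big(E[\psi]/\meas(\Omega)\big)^{1/2}$ such that
\begin{equation}\label{eq:time}
d_Y\big(u(x,t),u(x,t')\big)\ls A_T|t-t'|\qquad\text{for all }x\in\overline\Omega\text{ and }t,t'\gs T.
\end{equation}
For each $x_0\in\partial\Omega$ and almost every $t\gs T$, the function $d_Y(u^t,\psi(x_0))$ is an $(\omega,A_T)$-subsolution at $x_0$.
\end{lemma}

\begin{proof}
Fix $s>0$ and $a\gs T/2$, and put $w(\cdot,t):=d_Y^2(u^{t+s},u^t)$. Since $u$ is bounded, $w(\cdot,t)$ is at most a constant times $d_Y(u^{t+s},\psi)+d_Y(u^t,\psi)$. So $w(\cdot,t)\in W^{1,2}_0(\Omega)$ by \eqref{eq:lattice}. By \eqref{eq:speed}, the curve $t\mapsto w(\cdot,t)$ is locally Lipschitz in $L^2(\Omega)$.

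Extend $w$ by zero outside $\Omega$. For $t\gs a$, let $W(\cdot,t):=H_{t-a}w(\cdot,a)\gs0$ and $v:=(w-W)^+$. Then $v(\cdot,t)\in W^{1,2}_0(\Omega)$, again by \eqref{eq:lattice}. Testing \eqref{eq:twoflow} and the heat equation for $W$ with $v$ gives
$$\frac12\frac{\rm d}{{\rm d}t}\int_\Omega v^2\dm\ls-\int_\Omega|\nabla v|^2\dm\ls0\qquad\text{for almost every }t>a.$$
Since $v(\cdot,a)=0$, we get $w\ls W$. Now (f) and \eqref{eq:speed} yield
$$w(x,a+T/2)\ls\frac{C_T}{\meas(\Omega)}\int_\Omega w(\cdot,a)\dm\ls C_T\frac{E[\psi]}{\meas(\Omega)}\,s^2\qquad\text{for }x\in\Omega.$$
This proves \eqref{eq:time}, which is trivial for $x\in\partial\Omega$.

For $f=d_Y(u,\psi(x_0))$, \eqref{eq:subcal} and \eqref{eq:time} give $\Lap f(\cdot,t)\gs\partial_tf(\cdot,t)\gs-A_T$ for almost every $t\gs T$. The triangle inequality gives $f(\cdot,t)\ls\omega(d_{x_0})+g$ with $g=d_Y(u^t,\psi)\in W^{1,2}_0(\Omega)$.
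\end{proof}

The second lemma turns an estimate at boundary points into one on $\overline\Omega$. It is needed only for (2) and (3).

\begin{lemma}\label{lem:glue}
Let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Theta(r)/r$ nonincreasing. Suppose that
\begin{equation}\label{eq:bdry}
d_Y(u(x,t),\psi(x_0))\ls\Theta(d(x,x_0))\qquad\text{for all }x\in\overline\Omega,\ x_0\in\partial\Omega,\ t\gs T/2.
\end{equation}
Then $d_Y(u(x,t),u(y,t))\ls C_T\Theta(d(x,y))$ for all $x,y\in\overline\Omega$ and $t\gs T$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$ be nearest to $x$. Put $\delta:=\delta(x)$ and $r:=\kappa\delta$, where $\kappa:=\min\{1/5,\sqrt T/(3D)\}$. If $d(x,y)\gs r/4$, then passing through $\psi(x_0)$ gives
$$d_Y(u(x,t),u(y,t))\ls2\Theta\big(\delta+d(x,y)\big)\ls2(1+4/\kappa)\,\Theta(d(x,y)).$$

Suppose now that $d(x,y)<r/4$, and let $I:=(t-4r^2,t)$. Then $B_{4r}(x)\Subset\Omega$ and $I\subset(T/2,\infty)$. By \eqref{eq:bdry}, the function $f:=d_Y(u,\psi(x_0))$ is at most $\theta:=\Theta(2\delta)$ on $B_{4r}(x)\times\overline I$. Test \eqref{eq:square} with the cut-off function $\chi$ of (b) for $B_{2r}(x)$, and integrate over $I$:
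$$2\int_I\int\chi\ell^2\dm\,{\rm d}s\ls\int_I\int f^2\Delta\chi\dm\,{\rm d}s+\int\chi f^2(\cdot,t-4r^2)\dm\ls C\theta^2\meas(B_{2r}(x)).$$
By \eqref{eq:bochner}, the function $e^{2K(s-t)}\ell^2(\cdot,s)$ is a subsolution of the heat equation. So (e) gives $\ell\ls C\theta/r$ almost everywhere on $B_r(x)\times(t-r^2,t)$.

Thus, for almost every $s\in(t-r^2,t)$, the continuous function $d_Y(u^s,u^s(x))$ has gradient at most $C\theta/r$ almost everywhere on $B_r(x)$. The Poincar\'e inequality, applied to a telescoping sequence of balls, gives $d_Y(u^s(x),u^s(y))\ls C\theta\,d(x,y)/r$. Letting $s\to t$ and using $d(x,y)\ls2\delta$, we conclude that
\[
d_Y(u(x,t),u(y,t))\ls\frac{C}{\kappa}\cdot\frac{\Theta(2\delta)}{2\delta}\,d(x,y)\ls C_T\Theta(d(x,y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T>0$ and put $A:=A_{T/2}$. Since $u$ and $\psi$ are bounded, there is $M>0$ with $d_Y(u,\psi(x_0))\ls M$ for all $x_0\in\partial\Omega$. By Lemma \ref{lem:freeze}, the estimates of Sections \ref{sect3} and \ref{sect4} apply to $d_Y(u^t,\psi(x_0))$ for almost every $t\gs T/2$. By continuity in $t$, they hold for every $t\gs T/2$.

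(1) In \eqref{eq:wiener}, let $r\to0$ and then $\rho\to0$. The Wiener criterion shows that $u(x,t)\to\psi(x_0)$ as $x\to x_0$ in $\Omega$, uniformly for $t\gs T/2$. Since $u$ is continuous in the interior and $\psi$ is continuous on $\partial\Omega$, this proves (1).

(2) Corollary \ref{cor:holder} and the H\"older continuity of $\psi$ give \eqref{eq:bdry} with $\Theta(r)$ a multiple of $r^\beta$, where $\beta$ is independent of $T$. Lemma \ref{lem:glue}, \eqref{eq:time} and the boundedness of $u$ prove (2).

(3) and (4). The definition of $e_\psi$ gives $E[\psi]\ls L^2\meas(\Omega)$, so $A\ls C_TL$. Proposition \ref{prop:zygmund} and the Lipschitz continuity of $\psi$ therefore give \eqref{eq:bdry} with
$$\Theta(r)=c_TL\,r\big(1+\ln^+(D/r)\big).$$
When $\delta(x)\ls d(x,x_0)\ls2\delta(x)$, this is \eqref{eq:zygmund}, after doubling $c_T$. The function $\Theta$ satisfies the assumptions of Lemma \ref{lem:glue}, which together with \eqref{eq:time} gives \eqref{eq:loglip}. Since $u$ is bounded, the $C^{1-\epsilon}$ bound follows.
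\end{proof}

\end{document}
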